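\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title[Polynomial characteristic functions]
{A short proof of the structure theorem for row contractions with
polynomial characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that the characteristic function of a row contraction is a
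polynomial exactly when the row contraction is upper triangular with a pure
isometry, a nilpotent tuple, and a coisometry on the diagonal, and that the
degree is the least order of nilpotency that can occur. We give a short proof
from the definitions, without the Wold decomposition and without computing
block matrices of defect operators. The proof gives a little more. Every row
contraction has a triangular form, defined with no reference to the degree,
whose corners are a pure isometry and a coisometry and whose middle entry has
order equal to the degree, finite or infinite. The classification results for
Popescu's invariant $\Gamma$ follow.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T=[T_1,\ldots,T_n]$ be a row contraction on a Hilbert space $\cH$, so that
$T_1T_1^*+\cdots+T_nT_n^*\leq I$. Its characteristic function $\Theta_T$,
introduced in \cite{Po-charact}, is a power series in $n$ noncommuting
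variables. The main structure theorem of \cite{Po} (Theorem 1.3 there) says that
$\Theta_T$ is a polynomial if and only if $T$ can be put in the form
$$
T_i=\begin{bmatrix}V_i&*&*\\0&N_i&*\\0&0&W_i\end{bmatrix},
\qquad i=1,\ldots,n,
$$
with $V$ a pure isometry, $N$ nilpotent, and $W$ a coisometry. Moreover,
$\deg\Theta_T$ is the least possible order of $N$. The case of one completely
non-unitary contraction is due to Foia\c s and Sarkar \cite{FS}.

In \cite{Po}, the triangular form is built from the value of the degree. To see
that $V$ is pure, one applies the noncommutative Wold decomposition
\cite{Po-isometric}, places the Cuntz summand inside the maximal coisometric
subspace, and identifies that subspace with the third space of the
decomposition. The converse is obtained, as in \cite{FS}, by determining the
block structure of the positive square roots of $I-T^*T$ and $I-TT^*$, with a
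second computation for degree zero. It can also be derived from factorization
theorems for characteristic functions (see \cite{FPS}, \cite{HMS}, \cite{BHS}).

In Section 1, we prove the theorem with none of these tools. Let $\cL$ be the
largest invariant subspace on which $T$ is an isometry, and let $\cM$ be the
smallest invariant subspace containing the range of $I-TT^*$. The inequality
$\deg\Theta_T\leq m$ says that all products of $m$ of the operators $T_i$ map
$\cM$ into $\cL$. Hence the chain $\cL\cap\cM\subseteq\cM$ gives the triangular
form, for all degrees at once, and the converse is a string of three
inclusions. Purity comes from cancelling letters in a product.

The subspace $\cM$ is used in \cite{FS} and \cite{Po}. For $n=1$, the subspace
$\cL$ occurs in the $*$-canonical representation of \cite{FS}, where minimal
versions of the representations are also studied. The idea of compressing to
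$\cM\ominus(\cL\cap\cM)$ is Kalman's \cite{K}: these are the controllable and
unobservable subspaces of a linear system (see \cite{BGM} and
\cite[Section 3.2]{AMS} for noncommuting variables). For commuting tuples,
purity is deduced in \cite[Section 3]{BHS} from a degree-lowering relation,
which is close in spirit to our cancellation. What we add is the observation
that the Kalman decomposition, together with this cancellation, is the whole
proof.

In Section 2, we deduce the results of \cite{Po} on detecting and classifying
row contractions by the invariant $\Gamma$. The last section of \cite{Po}, on
the automorphism group of the ball, concerns a separate topic and is not
treated here.

\section{Triangular forms and the degree of the characteristic function}

Let $\NN=\{0,1,\ldots\}$, and let $\FF_n^+$ be the set of words in the letters
$g_1,\ldots,g_n$, including the empty word $g_0$. For
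$\alpha=g_{i_1}\cdots g_{i_k}$ we write $|\alpha|=k$ and
$T_\alpha=T_{i_1}\cdots T_{i_k}$, with $T_{g_0}=I$ and
$T_\alpha^*=(T_\alpha)^*$. The reversed word is $\tilde\alpha$. Subspaces are
closed, and \emph{invariant} means invariant under every $T_i$.

A row contraction $T$ is an \emph{isometry} if $T_j^*T_i=\delta_{ij}I$, a
\emph{coisometry} if $\sum_iT_iT_i^*=I$, and \emph{pure} if the positive
contractions $\sum_{|\alpha|=k}T_\alpha T_\alpha^*$ tend strongly to $0$ as
$k\to\infty$. The \emph{order} $\ord N$ of a tuple $N$ is the least $m\in\NN$
such that $N_\beta=0$ whenever $|\beta|=m$, and is $\infty$ if there is no such
$m$. Thus $N$ is nilpotent when its order is finite, and $\ord N=0$ means that
$N$ acts on the zero space.

Regard $T$ as an operator from $\cH^{(n)}=\cH\oplus\cdots\oplus\cH$ to $\cH$.
The defect operators $\Delta_T=(I-TT^*)^{1/2}$ and
$\Delta_{T^*}=(I-T^*T)^{1/2}$ have ranges with closures $\cD_T$ and $\cD_{T^*}$.
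Let $B_i:\cH\to\cH^{(n)}$ be the $i$th column of $\Delta_{T^*}$, so that
\begin{equation}\label{B}
B_j^*B_i=\delta_{ij}I-T_j^*T_i .
\end{equation}
The \emph{characteristic function} of $T$ is
$$
\Theta_T(X)=-I\otimes T+(I\otimes\Delta_T)
\Big(I-\sum_{j}X_j\otimes T_j^*\Big)^{-1}\sum_{i}X_i\otimes B_i^*,
$$
with coefficients restricted to $\cD_{T^*}$. In other words, it is the power
series $\sum_\alpha X_{\tilde\alpha}\otimes\theta_\alpha$, where the operators
$\theta_\alpha:\cD_{T^*}\to\cD_T$ are
$$
\theta_{g_0}=-T|_{\cD_{T^*}},\qquad
\theta_{g_i\gamma}=\Delta_TT_\gamma^*B_i^*|_{\cD_{T^*}} .
$$
Its \emph{degree} is the least $m\in\NN$ such that $\theta_\alpha=0$ whenever
$|\alpha|>m$, and is $\infty$ if there is no such $m$.

A \emph{triangular form} of $T$ is a decomposition
$\cH=\cH_0\oplus\cH_1\oplus\cH_2$ in which $\cH_0$ and $\cH_0\oplus\cH_1$ are
invariant. We always denote the diagonal entries by
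$$
T_i=\begin{bmatrix}V_i&*&*\\0&N_i&*\\0&0&W_i\end{bmatrix},
\qquad i=1,\ldots,n.
$$
The tuples $V$, $N$, $W$ are compressions of $T$, hence row contractions. We
compare each triangular form with the two invariant subspaces
\begin{align*}
\cL&:=\{x\in\cH:\ B_iT_\alpha x=0\text{ for all }\alpha\in\FF_n^+,\
i=1,\ldots,n\},\\
\cM&:=\cspan\{T_\alpha\Delta_Th:\ \alpha\in\FF_n^+,\ h\in\cH\}.
\end{align*}
Note that
\begin{equation}\label{cancel}
T_j^*T_ix=\delta_{ij}x\quad\text{and}\quad\Delta_TT_ix=0,\qquad x\in\cL.
\end{equation}
The first relation comes from \eqref{B}. It implies the second, because
$\Delta_T^2T_ix=T_ix-\sum_jT_jT_j^*T_ix=0$.

\begin{lemma}\label{dict}
For any triangular form of a row contraction $T$ and any $m\in\NN$, the
following hold.
\begin{enumerate}
\item[(i)] $V$ is an isometry if and only if $\cH_0\subseteq\cL$.
\item[(ii)] $W$ is a coisometry if and only if $\cM\subseteq\cH_0\oplus\cH_1$.
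\item[(iii)] $\ord N\leq m$ if and only if
$T_\beta(\cH_0\oplus\cH_1)\subseteq\cH_0$ whenever $|\beta|=m$.
\item[(iv)] $\deg\Theta_T\leq m$ if and only if $T_\beta\cM\subseteq\cL$
whenever $|\beta|=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $V$ is an isometry, then $\|B_ix\|^2=\|x\|^2-\|T_ix\|^2=0$ on the
invariant subspace $\cH_0$, so $\cH_0\subseteq\cL$. The converse follows from
\eqref{cancel}.

(ii) For $z\in\cH_2$ we have $T_i^*z=W_i^*z$, hence
$\|\Delta_Tz\|^2=\|z\|^2-\sum_i\|W_i^*z\|^2$. So $W$ is a coisometry if and only
if $\Delta_T\cH_2=\{0\}$, that is, if and only if the invariant subspace
$\cH_0\oplus\cH_1$ contains $\Delta_T\cH$.

(iii) The operator $T_\beta$ is upper triangular with middle diagonal entry
$N_\beta$.

(iv) We have $\theta_{g_i\gamma}^*=B_iT_\gamma\Delta_T|_{\cD_T}$, and $\Delta_T$
vanishes on $\cD_T^\perp$. The words $\gamma$ of length at least $m$ are the
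products $\alpha\beta\sigma$ with $|\beta|=m$. Thus $\deg\Theta_T\leq m$ means
that $(B_iT_\alpha)T_\beta(T_\sigma\Delta_T)=0$ for all $i$, $\alpha$, $\sigma$
and all $\beta$ of length $m$. This is the stated inclusion.
\end{proof}

We first construct a triangular form for an arbitrary row contraction.

\begin{theorem}\label{exist}
Let $T$ be a row contraction and let $\cH_0$ be an invariant subspace contained
in $\cL\cap\cM$. Put $\cH_1:=\cM\ominus\cH_0$ and $\cH_2:=\cM^\perp$. Then $V$ is
a pure isometry and $W$ is a coisometry. If $\cH_0=\cL\cap\cM$, then
$\ord N=\deg\Theta_T$.
\end{theorem}

\begin{proof}
By parts (i) and (ii) of Lemma \ref{dict}, $V$ is an isometry and $W$ is a
coisometry. Since $\cM$ is invariant, $T_\beta\cM\subseteq\cL\cap\cM$ if and
only if $T_\beta\cM\subseteq\cL$. So parts (iii) and (iv) give the last
assertion.

It remains to show that $V$ is pure. Let $x\in\cH_0$ and $|\alpha|>|\beta|$. As
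$\cL$ is invariant, the first relation in \eqref{cancel} lets us cancel letters
in $T_\beta^*T_\alpha x$ one pair at a time. What is left is either $0$ or
$T_iy$ for some $i$ and some $y\in\cL$. By the second relation,
$\Delta_TT_\beta^*T_\alpha x=0$. Taking adjoints, and writing $P$ for the
orthogonal projection onto $\cH_0$, we get
$$
V_\alpha^*\,(PT_\beta\Delta_Th)=0,\qquad h\in\cH,\ |\alpha|>|\beta|.
$$
The vectors $PT_\beta\Delta_Th$ have dense span in $P\cM=\cH_0$, and each of
them is annihilated by the contraction $\sum_{|\alpha|=k}V_\alpha V_\alpha^*$
for all large $k$. Hence these contractions tend strongly to $0$.
\end{proof}

The converse does not require purity.

\begin{theorem}\label{converse}
If, in a triangular form of a row contraction $T$, the tuple $V$ is an isometry
and $W$ is a coisometry, then $\deg\Theta_T\leq\ord N$.
\end{theorem}

\begin{proof}
Suppose that $\ord N\leq m\in\NN$. Parts (ii), (iii), and (i) of Lemma
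\ref{dict} give, in turn,
\begin{equation}\label{chain}
T_\beta\cM\subseteq T_\beta(\cH_0\oplus\cH_1)\subseteq\cH_0\subseteq\cL,
\qquad|\beta|=m.
\end{equation}
By part (iv), $\deg\Theta_T\leq m$.
\end{proof}

Theorem \ref{converse} bounds the order of $N$ from below by the degree, and
Theorem \ref{exist} attains the bound. This proves the structure theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Po}}]\label{main}
The characteristic function of a row contraction $T$ is a polynomial if and only
if $T$ has a triangular form in which $V$ is a pure isometry, $N$ is nilpotent,
and $W$ is a coisometry. If $\deg\Theta_T=m\in\NN$, then there is such a form
with $\ord N=m$, and there is none with $\ord N<m$. In particular, $\Theta_T$ is
constant if and only if there is such a form with $\cH_1=\{0\}$.
\end{theorem}

A particular form may have $\ord N>\deg\Theta_T$, as was noted in \cite{FS}. For
the unilateral shift, which has degree $0$, take $\cH_1$ to be the span of the
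first $m$ basis vectors and $\cH_2=\{0\}$. The ``if'' part of
\cite[Theorem 1.3]{Po} must therefore be read together with its minimality
clause, as we have done.

The representation called canonical in \cite[Theorem 1.1 and Proposition
1.4]{Po} is another case of Theorem \ref{exist}. It uses the subspaces
\begin{align*}
\cD_m&:=\cspan\{T_\gamma\Delta_Th:\ |\gamma|\geq m,\ h\in\cH\},\\
\cH_c&:=\Big\{h\in\cH:\ \sum_{|\alpha|=k}\|T_\alpha^*h\|^2=\|h\|^2
\text{ for all }k\in\NN\Big\}.
\end{align*}

\begin{proposition}\label{canonical}
For every row contraction, $\cH_c=\cM^\perp$. If $\deg\Theta_T=m\in\NN$, then
$$
\cH=\cD_m\oplus(\cM\ominus\cD_m)\oplus\cH_c
$$
is a triangular form with $V$ a pure isometry, $\ord N=m$, and $W$ a coisometry.
Any triangular form $\cH_0\oplus\cH_1\oplus\cH_2$ with $V$ an isometry,
$\ord N=m$, and $W$ a coisometry satisfies $\cD_m\subseteq\cH_0$ and
$\cH_2\subseteq\cH_c$.
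\end{proposition}

\begin{proof}
The first claim follows from the telescoping sum
$$
\sum_{|\alpha|<k}\|\Delta_TT_\alpha^*h\|^2
=\|h\|^2-\sum_{|\alpha|=k}\|T_\alpha^*h\|^2 .
$$
The invariant subspace $\cD_m$ is the closed span of the sets $T_\beta\cM$ with
$|\beta|=m$. It lies in $\cL\cap\cM$ by Lemma \ref{dict}(iv), so Theorem
\ref{exist} applies to it. Lemma \ref{dict}(iii) gives $\ord N\leq m$, and
Theorem \ref{converse} gives equality. The last two inclusions follow from
\eqref{chain} and Lemma \ref{dict}(ii).
\end{proof}

A row contraction is \emph{completely non-unitary} (c.n.u.) if it has no nonzero
reducing subspace on which it is both an isometry and a coisometry.

\begin{corollary}
If $T$ is c.n.u., then so is the coisometry $W$ in Theorem \ref{main}.
\end{corollary}

\begin{proof}
Let $\cR\subseteq\cH_2$ reduce $W$ to an isometry, and let $z\in\cR$. Then
$T_i^*z=W_i^*z$. Also, $W_iz$ is an orthogonal projection of $T_iz$ and
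$\|W_iz\|=\|z\|\geq\|T_iz\|$, so $T_iz=W_iz$. Thus $\cR$ reduces $T$, and $T$
agrees with $W$ on it. Hence $\cR=\{0\}$.
\end{proof}

For $n=1$, a c.n.u.\ coisometry is a backward shift, and we obtain the theorem
of Foia\c s and Sarkar.

\section{Classification by the invariant $\Gamma$}

The invariant of \cite{Po} is the triple $\Gamma(T)=(p,m,q)$ defined as follows.
First, $m=\deg\Theta_T$. Next, $p=\dim(\cD_m\ominus\cD_{m+1})$ if $m$ is finite,
and $p=\dim\cD_T$ otherwise. Finally, $q=\dim\ker K_T$, where
$K_Th=(\Delta_TT_\alpha^*h)_{\alpha\in\FF_n^+}$ is the Poisson kernel. We read
dimensions as cardinal numbers, so $\cH$ need not be separable. A row
contraction is \emph{completely non-coisometric} (c.n.c.) if $\cH_c=\{0\}$.

\begin{theorem}[{\cite[Section 2]{Po}}]\label{gamma}
Let $T$ be a row contraction with $\Gamma(T)=(p,m,q)$.
\begin{enumerate}
\item[(i)] $T$ is c.n.c.\ if and only if $q=0$, that is, $\cM=\cH$.
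\item[(ii)] $T$ is pure and $\Theta_T$ is a polynomial if and only if $m<\infty$
and $q=0$.
\item[(iii)] $T$ is a pure isometry if and only if $m=q=0$. In that case
$p=\dim\cD_T$, and $p$ determines $T$ up to unitary equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\ker K_T=\cM^\perp=\cH_c$.

(ii) A pure row contraction is c.n.c., by the definitions. Conversely, let
$m<\infty$ and $\cM=\cH$. By Theorem \ref{exist}, the restriction $V$ of $T$ to
$\cL$ is pure. Let $P$ be the projection onto $\cL$. By Lemma \ref{dict}(iv),
the positive contraction $\sum_{|\beta|=m}T_\beta T_\beta^*$ has range in $\cL$,
so it is at most $P$. Therefore, as $k\to\infty$,
$$
\sum_{|\gamma|=k+m}\|T_\gamma^*h\|^2\leq\sum_{|\alpha|=k}\|PT_\alpha^*h\|^2
=\sum_{|\alpha|=k}\|V_\alpha^*Ph\|^2\longrightarrow0,\qquad h\in\cH.
$$

(iii) When $\cM=\cH$, Lemma \ref{dict}(iv) shows that $m=0$ exactly when
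$\cL=\cH$, that is, when $T$ is an isometry. With (ii), this proves the
equivalence. In that case, by \eqref{cancel}, the subspaces $T_\alpha\cD_T$ are
mutually orthogonal, and they span $\cM=\cH$. So $\cD_0\ominus\cD_1=\cD_T$. If
$(d_s)$ is an orthonormal basis of $\cD_T$, then $(T_\alpha d_s)$ is an
orthonormal basis of $\cH$, on which $T_i$ acts by
$(\alpha,s)\mapsto(g_i\alpha,s)$. Hence $T$ is determined by $p$.
\end{proof}

Two characteristic functions $\Theta_T$ and $\Theta_{T'}$ \emph{coincide} if
there are unitaries $\tau:\cD_T\to\cD_{T'}$ and
$\tau_*:\cD_{T^*}\to\cD_{T'^*}$ with $\tau\theta_\alpha=\theta'_\alpha\tau_*$
for all $\alpha$. The pair $(\Gamma(T),\Theta_T)$ is a complete invariant for
the classes in (i) and (ii) because of the next result, which is
\cite[Theorem 5.4]{Po-charact}. For completeness we include the standard Gram
matrix argument. It rests on the coefficient form of the identity
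$K_TK_T^*=I-\Theta_T\Theta_T^*$ of \cite{Po-varieties}.

\begin{proposition}
Two c.n.c.\ row contractions $T$ and $T'$ are unitarily equivalent if and only
if $\Theta_T$ and $\Theta_{T'}$ coincide.
\end{proposition}

\begin{proof}
A unitary equivalence intertwines the defect operators, and so gives $\tau$ and
$\tau_*$. For the converse, put
$G(\alpha,\beta)=\Delta_TT_\alpha^*T_\beta\Delta_T|_{\cD_T}$. From
$T^*\Delta_T=\Delta_{T^*}T^*$ we get $\theta_{g_0}^*=-T^*|_{\cD_T}$ and
$T_i^*\Delta_T=B_i^*T^*$. Together with \eqref{B}, this gives
\begin{gather*}
G(g_0,g_0)=I-\theta_{g_0}\theta_{g_0}^*,\qquad
G(g_i\alpha,g_0)=G(g_0,g_i\alpha)^*=-\theta_{g_i\alpha}\theta_{g_0}^*,\\
G(g_i\alpha,g_j\beta)=\delta_{ij}G(\alpha,\beta)
-\theta_{g_i\alpha}\theta_{g_j\beta}^* .
\end{gather*}
If the characteristic functions coincide, induction yields
$\tau G(\alpha,\beta)\tau^*=G'(\alpha,\beta)$. The correspondence
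$T_\alpha\Delta_Td\mapsto T'_\alpha\Delta_{T'}\tau d$, for $d\in\cD_T$,
therefore preserves inner products. By Theorem \ref{gamma}(i), both families have
dense span. So it extends to a unitary $U$, and $UT_i=T_i'U$ for all $i$.
\end{proof}

\end{document}
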